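# Short Proofs for Depth Measures of Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balabán, Hliněný, Jedelský and Pekárková recently organised the recursive depth measures of matroids into a family of eight. They proved that four of the measures involving a starred operation take the same value on a matrix and on its matroid. They also determined the functional relations among all eight, branch-depth and matroid tree-depth. We derive both theorems from one inequality, which bounds the cost of splitting a matroid along a separation. The first theorem reduces to a single induction over matroid quotients. Our proof of the second includes the parts that were previously taken from other papers, and it uses only textbook matroid theory.

## 1 Introduction

The tree-depth of a graph counts the rounds of vertex removal needed to destroy it when components are processed in parallel. For matroids there are several candidates for the removal step. Deleting or contracting an element gives the measures studied by Ding, Oporowski and Oxley [9] and by DeVos, Kwon and Oum [8]. For a matrix one may also contract an arbitrary vector or append an arbitrary row. The resulting "starred" measures arose in work on integer programming [3, 7, 10], building on a parameter of Kardoš, Král', Liebenau and Mach [14].

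Balabán, Hliněný, Jedelský and Pekárková [1] extended the starred measures to all matroids and proved two main theorems. The first says that, with one possible exception, the extension agrees with the matrix definitions. This needs proof, because an optimal step for the matroid need not be realisable over the given field. The second theorem compares all the measures with each other and with two measures defined by decompositions.

We give simpler proofs of both theorems. For the first, the argument in [1] unrolls an optimal recursion into a sequence of matroids, shortens and reorders the sequence, and extracts a separation. This is done once without deletions and once with them. We instead leave the matrix untouched while the matroid recursion takes quotients, and record only the difference in rank. When the quotient becomes disconnected, that difference pays for splitting the matrix.

For the second theorem, [1] relies on the circuit bounds of [8, 14], the closure theorem of [4] (which it also reproves), an extension theorem of Geelen, Gerards and Whittle [11], and a theorem on branch-depth of Briański, Hliněný, Král' and Pekárková [2]. We need none of these.

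## 2 Basic terminology and notation

For parameters $p$ and $q$, write $p\le_{\rm f}q$ if $p\le f(q)$ for some computable function $f$. The parameters are *functionally equivalent* if this holds in both directions, and *functionally incomparable* if it holds in neither.

### 2.1 Matroids

Our notation is that of Oxley [15]. A matroid $M$ has ground set $E$ and rank function $r$, and $M.X$ stands for $M/(E-X)$. A part of a bipartition may be empty. The *connectivity* of a bipartition $(X,Y)$ of $E$ is

$$\lambda_M(X)=r(X)+r(Y)-r(M)=r(M)-r(M/X)-r(M/Y).\tag{1}$$

Connectivity is invariant under duality, is additive over components, and does not increase in minors. It is zero exactly when no circuit meets both $X$ and $Y$, and then $M=M/X\oplus M/Y$.

Let $f$ be an element of a matroid $M^+$ that is neither a loop nor a coloop. Then $M^+/f$ is a *$c^*$-transformation* of $M^+\setminus f$, and $M^+\setminus f$ is a *$d^*$-transformation* of $M^+/f$. The two operations are dual to each other. The first lowers the rank by one.

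A matroid $N$ on $E$ is a *quotient* of $M$ if the *gap*

$$\delta(Z)=r_M(Z)-r_N(Z)$$

is nondecreasing under inclusion. The following facts are immediate:

- The quotient relation is transitive, and a quotient of $M$ of rank $r(M)$ equals $M$.
- $N\setminus X$ is a quotient of $M\setminus X$, with gap $\delta(Z)$.
- $N/X$ is a quotient of $M/X$, with gap $\delta(Z\cup X)-\delta(X)$.

We use one classical theorem.

**Theorem 2.1** (Higgs [12]; see [15, Section 7.3]). *A matroid $N$ is a quotient of $M$ if and only if it is obtained from $M$ by a sequence of $c^*$-transformations.*

### 2.2 Matrices

We identify a matrix $A$ over a field $\mathbb F$, with columns indexed by $E$, with its row space $U\subseteq\mathbb F^E$. Its rank, connectivity and components are those of its column matroid $M(A)$. The space $U$ is the direct sum of the row spaces of the components. The dual of $A$ is $U^\perp$.

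Deleting $X$ discards the coordinates in $X$. Contracting $X$ does the same after passing to the vectors of $U$ that vanish on $X$.

A *$c^*$-transformation* of $A$ appends a column and contracts it, which replaces $U$ by an arbitrary hyperplane of $U$. Dually, a *$d^*$-transformation* appends a row. We disregard choices of the column or row that leave $U$ unchanged, since they never help in the recursion below. Each operation on $A$ induces the operation of the same name on $M(A)$.

## 3 Technical overview

**Matroid and matrix depth measures.** Let $c$ and $d$ denote the contraction and the deletion of one element, and let $c^*$ and $d^*$ denote the two transformations.

**Definition 3.1** ([1]). Let $\gamma\in\{c,\ d,\ c^*,\ d^*,\ cd,\ c^*d,\ cd^*,\ c^*d^*\}$. The *$\gamma$-depth* $D_\gamma(M)$ of a matroid or matrix $M$ is defined as follows.

1. If $|E|\le1$, then $D_\gamma(M)=1$.
2. If $M$ is disconnected, then $D_\gamma(M)$ is the largest $\gamma$-depth of a component.
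3. Otherwise $D_\gamma(M)=1+\min D_\gamma(M')$, where $M'$ arises from $M$ by one operation listed in $\gamma$.

For a matrix, only matrix operations over its field are allowed. By *induction along the recursion* we mean lexicographic induction on $(D_\gamma(M),|E|)$.

Duality exchanges $c$ with $d$ and $c^*$ with $d^*$. Removing an element affects only its own component. Hence, whether or not $M$ is connected,

$$D_\gamma(M)\le1+D_\gamma(M\setminus e)\ \text{ if $\gamma$ lists $d$},\qquad D_\gamma(M)\le1+D_\gamma(M/e)\ \text{ if $\gamma$ lists $c$}.\tag{2}$$

The first main theorem is the following.

**Theorem 3.2** ([1, Theorem 3.3]). *For every matrix $A$ over any field and every $\gamma\in\{c^*,d^*,c^*d,cd^*\}$, we have $D_\gamma(A)=D_\gamma(M(A))$.*

**Comparing the depth parameters.** Branch-depth $\operatorname{bd}$ and matroid tree-depth $\operatorname{mtd}$ are defined in Section 5.2. We state the second main theorem with explicit bounds.

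**Theorem 3.3** ([1, Theorem 3.4]). *The following hold on the class of all matroids.*

- **(a)** *$D_{c^*d^*}\le D_{c^*d}\le D_{cd}\le D_c$ and $D_{c^*d^*}\le D_{cd^*}\le D_{cd}\le D_d$.*
- **(b)** *None of these six inequalities can be reversed functionally. The measures $D_c$ and $D_d$ are functionally incomparable, and so are $D_{c^*d}$ and $D_{cd^*}$.*
- **(c)** *$D_{c^*}\le D_c\le D_{c^*}\,2^{D_{c^*}}$, and dually $D_{d^*}\le D_d\le D_{d^*}\,2^{D_{d^*}}$.*
- **(d)** *$\operatorname{mtd}\le D_{c^*}\le\operatorname{mtd}^2+1$.*
- **(e)** *$\operatorname{bd}\le D_{c^*d^*}\le2\operatorname{bd}^2+1$.*

Thus the ten parameters fall into exactly six classes of functional equivalence.

**Relation to earlier arguments.** The splitting inequality of Lemma 4.1 is already used in [1]. The case $N=M$ of Lemma 4.2 is essentially the description of $c^*$-depth and $c^*d$-depth by separations given there. Our simplification comes from proving the lemma for an arbitrary quotient $N$, and from reusing the two lemmas for Theorem 3.3.

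The examples for part (b) and the circuit-halving argument come from [8, 1]. The tree built in Lemma 5.2 is the usual one, used in [1] for part (d).

Part (e) is due to [2]. We know that manuscript only through the statement quoted in [1], so we cannot compare the proofs. An earlier paper [5] proves a related exponential bound for representable matroids. Averaging over unions of parts, as in Lemma 5.4, was used for graphs in [8, Section 3]. Our choice between deleting and contracting a part is modelled on the double greedy method of Buchbinder, Feldman, Naor and Schwartz [6].

## 4 Depth parameters of matrices

A function $\varphi$ on matroids or matrices satisfies the *splitting inequality* if, for every $M$ and every bipartition $(X,Y)$ of its ground set,

$$\varphi(M)\le\lambda_M(X)+\max\{\varphi(M/X),\ \varphi(M/Y)\}.\tag{S}$$

**Lemma 4.1.** *If $\gamma$ lists $c^*$, then $D_\gamma$ satisfies (S), both on matroids and on matrices. Dually, if $\gamma$ lists $d^*$, then $D_\gamma$ satisfies (S) with deletions in place of contractions.*

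*Proof.* We use induction on $|E|+\lambda_M(X)$. If $M$ is disconnected, apply the induction hypothesis to each component. This suffices because connectivity and contraction both respect direct sums. So let $M$ be connected. The claim is trivial if $X$ or $Y$ is empty, so we may assume $\lambda_M(X)>0$.

Put $Q=M/X\oplus M/Y$. By (1), its rank is $r(M)-\lambda_M(X)$. It can be reached from $M$ by $c^*$-transformations:

- For a matrix, $Q$ is the subspace of $U$ spanned by the vectors that vanish on $X$ or on $Y$.
- For a matroid, adding $e\in X$ to a set $Z$ raises $r_Q$ by $r(Z\cup Y\cup e)-r(Z\cup Y)\le r(Z\cup e)-r(Z)$. The same holds for $e\in Y$ by symmetry. So $Q$ is a quotient of $M$, and Theorem 2.1 applies.

Let $M'$ be the result of the first of these transformations. Then $M'/X$ lies between $M/X$ and $Q/X=M/X$, in the subspace order or the quotient order respectively. Hence $M'/X=M/X$, and likewise $M'/Y=M/Y$. Now (1) gives $\lambda_{M'}(X)=\lambda_M(X)-1$. Since $D_\gamma(M)\le1+D_\gamma(M')$, the induction hypothesis for $M'$ completes the proof. ∎

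The next lemma shows that the $c^*$-depth of matroids is the largest solution of (S) that is at most $1$ on single elements.

**Lemma 4.2.** *Let $\mathcal C$ be a minor-closed class of matroids, or the class of matrices over a field. Let $\varphi\colon\mathcal C\to\mathbb R$ satisfy (S), with $\varphi(M)\le1$ whenever $|E|\le1$. Let $\gamma=c^*$, or let $\gamma=c^*d$ and assume also that $\varphi(M)\le1+\varphi(M\setminus e)$ for all $M$ and $e$. Then*

$$\varphi(M)\le D_\gamma(N)+r(M)-r(N)$$

*for every $M\in\mathcal C$ and every matroid $N$ that is a quotient of (the matroid of) $M$.*

*Proof.* We use induction along the recursion for $D_\gamma(N)$, for all $M$ at once. Let $\delta$ be the gap, so that $r(M)-r(N)=\delta(E)\ge0$. The case $|E|\le1$ is clear.

Suppose that $N$ is connected, and let $N'$ be the result of an optimal operation, so $D_\gamma(N)=1+D_\gamma(N')$. If $N'$ is a $c^*$-transformation of $N$, then it is a quotient of $M$ of rank $r(N)-1$. The induction hypothesis for $(M,N')$ is then exactly the claim. If $N'=N\setminus e$, then

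$$\varphi(M)\le1+\varphi(M\setminus e)\le1+D_\gamma(N')+\delta(E-e)\le D_\gamma(N)+\delta(E).$$

Suppose that $N$ is disconnected. Choose a bipartition $(X,Y)$ into nonempty sets with $\lambda_N(X)=0$. By (1),

$$\lambda_M(X)=\delta(X)+\delta(Y)-\delta(E).$$

The matroid $N/X$ is a direct summand of $N$. It is also a quotient of $M/X$, with rank difference $\delta(E)-\delta(X)$. By induction,

$$\lambda_M(X)+\varphi(M/X)\le D_\gamma(N/X)+\delta(Y)\le D_\gamma(N)+\delta(E).$$

The same bound holds with $X$ and $Y$ exchanged, and (S) gives the claim. ∎

*Proof of Theorem 3.2.* Every operation on $A$ induces one on $M(A)$, so $D_\gamma(M(A))\le D_\gamma(A)$. For $\gamma\in\{c^*,c^*d\}$, let $\varphi$ be the $\gamma$-depth of matrices. It satisfies the hypotheses of Lemma 4.2 by Lemma 4.1 and (2). Taking $N=M(A)$ gives the reverse inequality. The other two cases follow by duality. ∎

## 5 Comparing the depth parameters

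### 5.1 The recursive measures

*Proof of Theorem 3.3(a).* If $\gamma$ lists $c^*$, then Lemma 4.1 with $X=\{e\}$ gives $D_\gamma(M)\le1+D_\gamma(M/e)$. The dual statement holds for $d^*$. By induction along the recursion, adding a star to an operation therefore never increases the depth. Neither does allowing a further operation. This proves (a), and also the lower bounds in (c). ∎

**Lemma 5.1.** *Let $k\ge1$, and let $M$ have a circuit $C$ with $|C|\ge2^k$. Then $D_{c^*}(M)>k$. If each element of $C$ is parallel to at least $k$ other elements, then also $D_{c^*d}(M)>k$.*

*Proof.* The circuit and all elements parallel to its members lie in one component, so we may assume that $M$ is connected. Its depth is then at least $2$, which settles $k=1$. For $k\ge2$, it suffices to show that every allowed operation leaves a circuit satisfying the hypothesis for $k-1$.

Deletion is allowed only in the second statement. There we keep $C$, replacing the deleted element by a parallel one if necessary.

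Let $M'$ be a $c^*$-transformation of $M$. An element spanned by a set in $M$ is still spanned by it in $M'$. So $M'|C$ has no coloops, and its nullity is at most two. Hence $C$ is covered by the at most two fundamental circuits of a basis of $M'|C$. One of these has at least $2^{k-1}\ge2$ elements. Its elements are not loops in $M'$, so they remain parallel to everything they were parallel to in $M$. ∎

*Proof of Theorem 3.3(b).* Let $C_k$ be the cycle matroid of a cycle of length $2^k$. Then $D_d(C_k)=2$, while $D_c(C_k)\ge D_{c^*}(C_k)>k$.

Let $F_k$ arise from $C_k$ by replacing each edge with $k+1$ parallel edges. Then $D_{c^*d}(F_k)>k$ by Lemma 5.1. Cutting the cycle open at a vertex is a $d^*$-transformation: split the vertex into two vertices joined by a new edge, and delete that edge. What remains is a direct sum of parallel classes, each of which is reduced to loops by one contraction. So $D_{cd^*}(F_k)\le3$.

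By (a), the matroids $C_k$ show that $D_c\not\le_{\rm f}D_d$ and $D_c\not\le_{\rm f}D_{cd}$. The matroids $F_k$ show that

$$D_{c^*d}\not\le_{\rm f}D_{cd^*},\qquad D_{c^*d}\not\le_{\rm f}D_{c^*d^*},\qquad D_{cd}\not\le_{\rm f}D_{cd^*}.$$

The remaining claims are the duals of these. ∎

*Proof of Theorem 3.3(c).* By duality, only the upper bound on $D_c$ remains. Let $k=D_{c^*}(M_0)$ and $u=2^k$. By Lemma 5.1, all circuits of $M_0$, and hence of its minors, have fewer than $u$ elements. For a minor $M$ of $M_0$, put

$$\varphi(M)=\frac1u\max_{Z\subseteq E(M)}D_c(M/Z).$$

We check (S). Suppose that a circuit $C$ of a matroid $L$ meets both sides of a bipartition $(X,Y)$. Then $r(X\cup C)\le r(X)+|C\cap Y|-1$, and symmetrically for $Y$. Since $r(C)=|C|-1$, we obtain

$$\lambda_{L/C}(X-C)=r(X\cup C)+r(Y\cup C)-r(L)-r(C)\le\lambda_L(X)-1.$$

Now let $(X,Y)$ be a bipartition of $E(M)$. Starting from any $M/Z$, contract circuits that meet both sides for as long as one exists. This removes at most $u\lambda_M(X)$ elements. It ends in the direct sum of a contraction of $M/X$ and a contraction of $M/Y$. By (2), $\varphi$ satisfies (S).

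Lemma 4.2 with $N=M=M_0$ now gives $D_c(M_0)\le u\,\varphi(M_0)\le uk$. ∎

### 5.2 Relation to matroid tree-depth and branch-depth

For disjoint sets $F_1,\dots,F_m\subseteq E$, put

$$\omega_M(F_1,\dots,F_m)=\sum_{i=1}^m r(E-F_i)-(m-1)\,r(M)=r(M)-\sum_{i=1}^m r(M.F_i),$$

$$\nu_M(F_1,\dots,F_m)=\max_{I\subseteq\{1,\dots,m\}}\lambda_M\Big(\bigcup_{i\in I}F_i\Big).$$

Consider a tree $T$ and a map $\tau\colon E\to V(T)$. The *branches* at a node $v$ are the sets of elements mapped to the components of $T-v$. We write $\omega(v)$ and $\nu(v)$ for the values of the two functions on these branches.

The *matroid tree-depth* $\operatorname{mtd}(M)$ is the least $k$ for which some $(T,\tau)$ has radius at most $k$ and $\omega(v)\le k$ at every node [1, 13].

The *branch-depth* $\operatorname{bd}(M)$ is the least $k$ for which some $(T,\tau)$ has radius at most $k$ and $\nu(v)\le k$ at every inner node [8]. Here $T$ must have an inner node, and $\tau$ must be a bijection onto the leaves. If $|E|\le1$, then $\operatorname{bd}(M)=0$.

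One construction gives both lower bounds.

**Lemma 5.2.** *Let $(\gamma,w)$ be $(c^*,\omega)$ or $(c^*d^*,\nu)$. Let $M$ be a nonempty matroid and $k=D_\gamma(M)$. There is a rooted tree with leaf set $E$ in which every inner node $v$ has at least two children and $w(v)\le k-1$. Its leaves are at distance at most $k$ from the root, and at most $k-1$ if $M$ is connected.*

*Proof.* We use induction along the recursion. If $|E|=1$, take a single node.

If $M$ is disconnected, join the roots of the trees of its components to a new root. The new root has $w=0$. At any other inner node, the other components are added to one branch or form a new branch, and this does not change $w$.

If $M$ is connected, keep the tree of the matroid $M'$ produced by an optimal operation. We need that $w_M\le w_{M'}+1$. For $\omega$, this holds because $r(M)=r(M')+1$ and $r(M.F)\ge r(M'.F)$ for every $F$. For $\nu$, one of $M$ and $M'$ is a $c^*$-transformation of the other. Their connectivities at a set $Z$ thus differ by $|\delta(Z)+\delta(E-Z)-1|\le1$. ∎

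At a leaf $e$ we have $\omega=r(\{e\})\le1$. So Lemma 5.2 gives $\operatorname{mtd}\le D_{c^*}$ and $\operatorname{bd}\le D_{c^*d^*}$. For the upper bounds, we use Lemma 4.1 to split off the branches one at a time.

**Lemma 5.3.** *For disjoint sets $X_1,\dots,X_m\subseteq E$ with $m\ge0$, we have $\omega_M(X_1,\dots,X_m)\ge0$ and*

$$D_{c^*}(M)\le\omega_M(X_1,\dots,X_m)+\max\{1,\ D_{c^*}(M.X_1),\ \dots,\ D_{c^*}(M.X_m)\}.$$

*Proof.* For $m=0$ the bound reads $D_{c^*}(M)\le r(M)+1$, which holds because every transformation lowers the rank. For $m\ge1$, equation (1) gives

$$\omega_M(X_1,\dots,X_m)=\lambda_M(X_1)+\omega_{M/X_1}(X_2,\dots,X_m).$$

Apply Lemma 4.1 with $X=X_1$, and then the induction hypothesis to $M/X_1$. ∎

*Proof of Theorem 3.3(d).* Let $(T,\tau)$ witness $k=\operatorname{mtd}(M)$. Since $\omega$ is nonnegative and additive over components, we may assume that $M$ is connected. Root $T$ at a central node. Let $E_v$ be the set of elements mapped to $v$ or to a descendant of $v$. For a node $v$ with children $v_1,\dots,v_m$, define

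$$\operatorname{cost}(v)=r(M.E_v)-\sum_i r(M.E_{v_i})=\omega(v)-\lambda_M(E_v).$$

The second equality holds because $\omega(v)=r(E_v)-\sum_i r(M.E_{v_i})$.

Apply Lemma 5.3 to the matroids $M.E_v$, from the leaves upwards. It shows that $D_{c^*}(M)-1$ is at most the largest total cost of a root-to-leaf path.

Such a path has at most $k+1$ nodes. Its last node with $E_v=E$ costs at most $k$. Any other node with $E_v\in\{\emptyset,E\}$ costs $0$. The remaining nodes cost at most $k-1$, since $M$ is connected. The total is at most $k+k(k-1)=k^2$. ∎

For branch-depth, each branch can be split off either by contraction or by deletion. An average tells us which to choose.

**Lemma 5.4.** *Let $M$ be a matroid or a matrix, and let $X_1,\dots,X_m$ partition $E$. Let $\Phi(M)$ be the average of $\lambda_M(\bigcup_{i\in I}X_i)$ over all $I\subseteq\{1,\dots,m\}$. Suppose that every minor of $M$ whose ground set is one of the $X_i$ has $c^*d^*$-depth at most $t$. Then $D_{c^*d^*}(M)\le2\Phi(M)+t$.*

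*Proof.* We use induction on $m$, the case $m=1$ being trivial. Put $X=X_1$. For $Z\subseteq E-X$ and $Z'=E-X-Z$, we have

$$\lambda_M(X)+\lambda_{M/X}(Z)+\lambda_{M\setminus X}(Z)=\lambda_M(Z)+\lambda_M(Z\cup X).$$

Indeed, both sides expand to $r(Z)+r(Z')+r(Z\cup X)+r(Z'\cup X)-2r(M)$. Averaging over all unions $Z$ of the sets $X_2,\dots,X_m$ gives

$$\lambda_M(X)+\Phi(M/X)+\Phi(M\setminus X)=2\Phi(M),$$

where the two minors carry the partition $X_2,\dots,X_m$. Hence some $N\in\{M/X,\ M\setminus X\}$ satisfies $\lambda_M(X)+2\Phi(N)\le2\Phi(M)$. The corresponding form of Lemma 4.1 and the induction hypothesis give

$$D_{c^*d^*}(M)\le\lambda_M(X)+\max\{D_{c^*d^*}(N),\,t\}\le\lambda_M(X)+2\Phi(N)+t\le2\Phi(M)+t.\qquad∎$$

*Proof of Theorem 3.3(e).* We may assume $|E|\ge2$. Let $(T,\tau)$ witness $k=\operatorname{bd}(M)$. Root $T$ at a central inner node, and define $E_v$ as above. We claim that if all leaves below $v$ are within distance $h$ of $v$, then every minor $N$ of $M$ on $E_v$ has $D_{c^*d^*}(N)\le2kh+1$.

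This is clear for a leaf. At an inner node, the children partition $E_v$. Every union of the parts has connectivity at most $k$ in $M$, and hence in $N$. So $\Phi(N)\le k$. By induction on $h$, Lemma 5.4 applies with $t=2k(h-1)+1$ and proves the claim. At the root we obtain $D_{c^*d^*}(M)\le2k^2+1$. ∎

## 6 Summary and open problems

Theorem 3.2 follows from two facts: matrix depth satisfies the splitting inequality, and matroid depth is its largest solution under the normalisation of Lemma 4.2. The same inequality gives the upper bounds in Theorem 3.3(c)–(e).

The last proof applies unchanged to matrices. For every matrix $A$ we therefore have

$$D_{c^*d^*}(M(A))\le D_{c^*d^*}(A)\le2\operatorname{bd}(M(A))^2+1\le2D_{c^*d^*}(M(A))^2+1.$$

This answers the weaker form of the final problem in [1], which asks whether the matrix and matroid versions of $c^*d^*$-depth are functionally related. We do not know whether they are always equal. Lemma 4.2 does not cover this case, because a $d^*$-transformation of a quotient of $M$ need not be a quotient of $M$.

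## References

1. J. Balabán, P. Hliněný, J. Jedelský, K. Pekárková. Measuring depth of matroids. arXiv preprint, April 2026.
2. M. Briański, P. Hliněný, D. Král', K. Pekárková. Manuscript, as quoted in [1].
3. M. Briański, M. Koutecký, D. Král', K. Pekárková, F. Schröder. Characterization of matrices with bounded Graver bases and depth parameters and applications to integer programming. arXiv:2202.05299.
4. M. Briański, D. Král', A. Lamaison. Closure property of contraction-depth of matroids. arXiv:2311.01945.
5. M. Briański, D. Král', K. Pekárková. Branch-depth is minor closure of contraction-deletion-depth. arXiv:2402.16215.
6. N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. *SIAM J. Comput.* 44, 2015.
7. T. F. N. Chan, J. W. Cooper, M. Koutecký, D. Král', K. Pekárková. Matrices of optimal tree-depth and a row-invariant parameterized algorithm for integer programming. arXiv:1907.06688.
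8. M. DeVos, O. Kwon, S. Oum. Branch-depth: Generalizing tree-depth of graphs. *European J. Combin.* 90:103186, 2020.
9. G. Ding, B. Oporowski, J. Oxley. On infinite antichains of matroids. *J. Combin. Theory Ser. B* 63, 1995.
10. J. Gajarský, K. Pekárková, M. Pilipczuk. Obstructions and dualities for matroid depth parameters. arXiv:2501.09689.
11. J. Geelen, B. Gerards, G. Whittle. Matroid $T$-connectivity. *SIAM J. Discrete Math.* 20, 2006.
12. D. A. Higgs. Strong maps of geometries. *J. Combin. Theory* 5, 1968.
13. P. Hliněný, G. Whittle. Matroid tree-width. *European J. Combin.* 27, 2006.
14. F. Kardoš, D. Král', A. Liebenau, L. Mach. First order convergence of matroids. *European J. Combin.* 59, 2017.
15. J. Oxley. *Matroid Theory*, 2nd edition. Oxford University Press, 2011.
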